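\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}
\title[Propagation of regularity for rough solutions of gKdV]
{Propagation of regularity and decay for the $k$-generalized Korteweg-de Vries
equation in the full well-posedness range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
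We consider the $k$-generalized KdV equation with data in $H^{-1}(\R)$ if $k=1$,
in $H^s(\R)$, $s>-1/2$, if $k=2$, and in the critical space $H^{1/2-2/k}(\R)$ if
$k\ge3$. For any larger real $\sigma$, we prove that a datum which is in
$H^\sigma$ on one right half-line produces a solution which is in $H^\sigma$ on
every right half-line at all later times. This was known for data in $H^r(\R)$
with $r>3/4$. For the same solutions we show that polynomial decay on the right
persists and is converted into regularity.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns real solutions of the initial value problem (IVP)
\begin{equation}\label{gkdv}
\begin{cases}
\p_tu+\p_x^3u+\mu\,u^k\p_xu=0,\qquad x,t\in\R,\quad k\in\Z^+,\quad \mu=\pm1,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Isaza, Linares and Ponce \cite{ILP} discovered that Sobolev regularity of $u_0$
on a right half-line spreads instantly to all right half-lines. Our aim is to
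prove this in every Sobolev space in which \eqref{gkdv} is known to be
well-posed. We first recall what these spaces are. The exponent given by scaling
is $s_k=1/2-2/k$.

For $k=1$ (KdV), Killip and Vi\c san \cite{KV} proved global well-posedness in
$H^{-1}(\R)$. The flow has no continuous extension to $H^s(\R)$ for $s<-1$
\cite{Mo}.

For $k=2$ (mKdV), Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved global
well-posedness in $H^s(\R)$ for all $s>s_2=-1/2$, and this range is sharp.

For $k=3$, local well-posedness is due to Gr\"unrock \cite{Gr} for $s>s_3=-1/6$.
The endpoint was reached by Tao \cite{Ta1}; see also Koch and Marzuola \cite{KM}.

For $k\ge4$, Kenig, Ponce and Vega \cite{KPV93} proved local well-posedness for
$s\ge s_k$.

Since the spaces $H^s(\R)$ are nested, we lose nothing by fixing from now on
\begin{equation}\label{range}
s=-1\ \text{ if }k=1,\qquad -\tfrac12<s<0\ \text{ if }k=2,\qquad
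s=s_k\ \text{ if }k\ge3 .
\end{equation}
For an open interval $I$ and $\sigma\in\R$, $H^\sigma(I)$ is the space of
restrictions to $I$ of elements of $H^\sigma(\R)$. By a \emph{smooth solution} we
mean one in $C^\infty([0,T]:\mathcal S(\R))$. The results just quoted, together
with the persistence of the Schwartz class \cite{Ka}, give the class of solutions
that we study.

\begin{TA}
Let $s$ be as in \eqref{range}. The flow of \eqref{gkdv} on $\mathcal S(\R)$
extends to a local flow on $H^s(\R)$, which is global if $k\le2$. Let $u$ be the
solution with datum $u_0\in H^s(\R)$, and let $[0,T]$ lie in its interval of
existence. Then $u_0$ has an open neighborhood $\U\subset H^s(\R)$ such that:
\begin{enumerate}
\item[(i)] the data-to-solution map is continuous from $\U$ to
$C([0,T]:H^s(\R))$ and sends Schwartz data to smooth solutions;
\item[(ii)] if $k\ge3$, it is Lipschitz from $\U$ to
$C([0,T]:H^s(\R))\cap L^2([0,T]:H^{s+1}(I))$ for each bounded interval $I$.
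\end{enumerate}
\end{TA}

The endpoint results of \cite{Ta1,KM} are formulated in homogeneous spaces, so in
an appendix we adapt their argument to obtain Theorem A for $k=3$.

Propagation of regularity has so far required much smoother solutions. The
following theorem was proved in \cite{ILP} for integer $\sigma$, and by Kenig,
Linares, Ponce and Vega \cite{KLPV} for real $\sigma$.

\begin{TB}
Let $u_0\in H^r(\R)$ with $r>3/4$, and suppose that
$u_0\in H^\sigma(x_0,\infty)$ for some $x_0\in\R$ and $\sigma>3/4$. Then for all
$v\ge0$ and $0<\epsilon<R$,
\begin{equation}\label{main}
\sup_{0\le t\le T}\|u(t)\|^2_{H^\sigma(x_0+\epsilon-vt,\,\infty)}
+\int_0^T\|u(t)\|^2_{H^{\sigma+1}(x_0+\epsilon-vt,\,x_0+R-vt)}\,dt<\infty .
\end{equation}
\end{TB}

In \cite{KLPV} regularity is measured by the local $L^2$ norms of $J^\sigma u$,
where $J=(1-\p_x^2)^{1/2}$. The two formulations are equivalent, because
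$J^\sigma$ is pseudolocal and $\epsilon$ is arbitrary.

The threshold $3/4$ ensures that $\p_xu\in L^1([0,T]:L^\infty(\R))$, a property
on which the energy estimates of \cite{ILP,KLPV} rest. Theorem B has been carried
over to many other equations (see the survey \cite{LP}), but to our knowledge the
threshold has not been lowered. It is still present in the recent work of
Garz\'on and Ria\~no \cite{GR}. Rougher data have been shown to regularize under
an additional hypothesis of decay on the right \cite{Ka,KF,Ry}.

Our main result removes the restrictions on both $r$ and $\sigma$, and assumes no
decay.

\begin{theorem}\label{t1}
Let $k\ge1$, let $s$ be as in \eqref{range}, and let $u\in C([0,T]:H^s(\R))$ be a
solution given by Theorem A. If $u_0\in H^\sigma(x_0,\infty)$ for some
$x_0\in\R$ and some real $\sigma>s$, then \eqref{main} holds for all $v\ge0$ and
$0<\epsilon<R$. In particular, $u(t)\in H^\sigma(b,\infty)$ for every $b\in\R$
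and $t\in(0,T]$.
\end{theorem}

The second theorem of \cite{ILP}, on polynomial decay, extends to the same class.
There $u_0\in H^r(\R)$ with $r>3/4$, and $n$ is an integer; see \cite{MR} for
fractional weights in a related model. We write $\la x\ra=(1+x^2)^{1/2}$.

\begin{theorem}\label{t2}
Let $u$ be a solution given by Theorem A. Suppose that
$\la x\ra^{n/2}u_0\in L^2(x_0,\infty)$ for some $x_0\in\R$ and some real $n>0$.
Then for all $v\ge0$ and $\epsilon>0$,
\begin{equation}\label{d1}
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^\infty\la x\ra^n u^2\,dx<\infty .
\end{equation}
Moreover, for all $\tau\in(0,T)$, $b\in\R$ and integers $0\le j<n$,
\begin{gather}
\sup_{\tau\le t\le T}\int_b^\infty\la x\ra^{n-j}(\p_x^ju)^2\,dx
+\int_\tau^T\!\!\int_b^\infty\la x\ra^{n-j-1}(\p_x^{j+1}u)^2\,dx\,dt<\infty,
\label{d2}\\
\sup_{\tau\le t\le T}\|u(t)\|_{H^n(b,\infty)}<\infty .\label{d3}
\end{gather}
\end{theorem}

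Theorem \ref{t1} and the symmetry $u(x,t)\mapsto u(-x,-t)$ have the following
immediate consequence.

\begin{corollary}
Let $u$ be a solution given by Theorem A, $\sigma>s$ and $0\le t_0<t_1\le T$.
\begin{enumerate}
\item[(i)] If $u(t_1)\notin H^\sigma(b,\infty)$ for some $b$, then
$u(t_0)\notin H^\sigma(a,\infty)$ for every $a$.
\item[(ii)] If $u(t_0)\in H^\sigma(a,\infty)$ and $u(t_1)\in H^\sigma(-\infty,b)$
for some $a,b$, then $u(t)\in H^\sigma(\R)$ for $t_0<t<t_1$.
\end{enumerate}
\end{corollary}

\noindent\underline{Remarks:} (a) For $k=1,2$ the bound in \eqref{main} depends
on $u$ only through $\sup_t\|u(t)\|_{H^s}$ and $\|u_0\|_{H^\sigma(x_0,\infty)}$.
For $k\ge3$ it also depends on the profile of $u$.

(b) This dependence cannot be avoided, and no estimate of this kind holds below
$s_k$. Let $k\ge3$ and $\mu=1$, and consider the solitons
$u_\kappa=\kappa^{2/k}Q(\kappa(x+1-\kappa^2t))$ as $\kappa\to\infty$. They are
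bounded in $L^\infty_tH^{s_k}$ and tend to zero in $L^\infty_tH^r$ for $r<s_k$.
Their data tend to zero in every $H^\sigma(0,\infty)$. However,
$\|u_\kappa(t)\|_{H^\sigma(1,\infty)}\to\infty$ for all $t>0$ and $\sigma>s_k$.

(c) The starting point of the proof is that, for $\sigma=0$ and $\sigma=1$, no
bound on $\p_xu$ is needed. We use the local conservation laws of mass and energy
in the form given by Kato \cite{Ka} and Tao \cite{Ta2}. The nonlinear part of
each flux is absorbed by the smoothing term as soon as $u$ does not concentrate
at small scales, in the scale-invariant sense \eqref{N} below. This is shown by
pointwise inequalities of the type found in \cite{He,MS}. Once $\sigma=1$ is
settled we can bound $\p_xu$ on the right, and $\sigma>1$ follows from a version
of the energy argument of \cite{KLPV}.

(d) For $\sigma<1$ and $k\ge3$ we use nonlinear interpolation, as in
\cite{Tar,BS}. For $k=1,2$ the flow is not Lipschitz on $H^s(\R)$. We use instead
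the Gardner transformation \cite{MGK} and its classical analogue for mKdV
\cite{CD,Ku}, and sum over their parameter. Recovering Sobolev norms from such a
family of conservation laws is an idea of \cite{KT,KVZ}, and these laws were used
to prove local smoothing in \cite{BK,KV,HKV}. What we exploit in addition is that
the transformations can be inverted using only values of $u$ to the right of a
given point.

\medskip
Section 2 contains the pointwise inequalities and the basic weighted estimate.
Theorems \ref{t1} and \ref{t2} are proved in Sections 3 and 4.

\section{Preliminaries}

We take $x_0=0$ and fix $T$ and $v$. Constants $c$ depend only on $k$ and $s$,
while constants $C$ may depend on other parameters. On $H^j(I)$, $j=0,1,\dots$, we
use the usual norm. We denote the left side of \eqref{main} by
$[u]^2_{\sigma,\epsilon,R}$. By weak compactness and Fatou's lemma, it is lower
semicontinuous under convergence in $C([0,T]:H^s(\R))$.

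Let $a<\sigma<b$ and $0<\lambda_0\le1$. Suppose that $g=g_\lambda+g^\lambda$ on
$I$ for each dyadic $\lambda\le\lambda_0$. Then
\begin{equation}\label{interp}
\|g\|^2_{H^\sigma(I)}\le C\sum_{\lambda\le\lambda_0}
\Big(\lambda^{2(a-\sigma)}\|g_\lambda\|^2_{H^a(I)}
+\lambda^{2(b-\sigma)}\|g^\lambda\|^2_{H^b(I)}\Big),
\end{equation}
with $C$ invariant under translations of $I$. To see this, apply an extension
operator that is bounded on both $H^a(I)$ and $H^b(I)$ (see \cite{Tr}), and use
the $\lambda$-th decomposition to estimate the frequencies
$|\xi|\sim1/\lambda$.

Fix $\varphi\in C_0^\infty((0,1))$ with $\int\varphi=1$ and
$\int y\varphi(y)\,dy=0$. Define the one-sided operators
\[
A_hw(x)=\int\varphi(y)\,w(x+hy)\,dy,\qquad
\M w(x)=\sup_{0<h\le1}\frac1h\int_x^{x+h}|w|.
\]
Put $\alpha=2/k$. Given $\delta,h_0\in(0,1]$, our non-concentration condition is
\begin{equation}\label{N}
\|A_hw\|_\infty+h\|\p_xA_hw\|_\infty\le\delta\,h^{-\alpha}
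\qquad\text{for }0<h\le h_0 .
\end{equation}
Since $s<1/2$, the Cauchy--Schwarz inequality in frequency gives
\begin{equation}\label{Hs}
\|A_hw\|_\infty+h\|\p_xA_hw\|_\infty\le c\,h^{s-1/2}\|w\|_{H^s},\qquad0<h\le1 .
\end{equation}
We have $s-1/2\ge-\alpha$, and $\mathcal S(\R)$ is dense in $H^s(\R)$. Hence, for
any $\delta$, all the elements of a compact subset of $H^s(\R)$ satisfy \eqref{N}
with a common $h_0$. For $k=1,2$ we have $s-1/2>-\alpha$, so the same is true of
bounded sets.

\begin{lemma}\label{pointwise}
Let $w\in\mathcal S(\R)$ satisfy \eqref{N}, and let $\beta\ge0$ satisfy
$\beta\|w\|_\infty\le\delta$. Then, with $C=C(k,h_0)$, we have at every point
\begin{gather}
|w|^{k+2}\le c\delta\,(\M w_x)^2+Cw^2,\label{p1}\\
\mathcal N(w):=|w|^{2k+2}+|w|^kw_x^2+\beta^2w_x^4
\le c\delta\,(\M w_{xx})^2+C(w^2+w_x^2).\label{p2}
\end{gather}
Also, for $0\le i<j\le2$, $0<\eta\le h_0$ and $0<\ell\le1$,
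\begin{equation}\label{p3}
\ell^{\,i-j}|\p_x^iw|\le c\eta\,\M(\p_x^jw)+\eta^{-3}\ell^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $j\in\{1,2\}$, and put $M=\M(\p_x^jw)(x)$. By Taylor's formula and
the moment conditions on $\varphi$, for $i<j$ and $h\le1$,
\begin{equation}\label{taylor}
|\p_x^iw(x)|\le c\,h^{j-i}M+|\p_x^iA_hw(x)| .
\end{equation}
If $h\le h_0$, the last term is at most $\delta h^{-i-\alpha}$. The choice
$h=\eta\ell$ gives \eqref{p3}.

If $M\le\delta h_0^{-j-\alpha}$, take $h=h_0$. Then $|w(x)|\le C$, which gives
\eqref{p1} and the bound for the first two terms of $\mathcal N(w)$. Otherwise
choose $h<h_0$ with $M=\delta h^{-j-\alpha}$, so that
$|\p_x^iw(x)|\le c\delta h^{-i-\alpha}$ for $i<j$. Recall that $k\alpha=2$. For
$j=1$ and $j=2$ respectively, we get
\begin{gather*}
|w|^{k+2}\le c\delta^{k+2}h^{-2-2\alpha}\le c\delta M^2,\\
|w|^{2k+2}+|w|^kw_x^2\le c\delta^{k+2}h^{-4-2\alpha}\le c\delta M^2 .
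\end{gather*}

It remains to bound $\beta^2w_x^4$. With $j=2$, \eqref{taylor} gives
$|w_x|\le chM+ch^{-1}\|w\|_\infty$ for all $h\le1$. If $M\ge\|w\|_\infty$, it
follows that $w_x^2\le c\|w\|_\infty M$, so $\beta^2w_x^4\le c\delta^2M^2$. If
not, then $|w_x|\le c\|w\|_\infty$, so $\beta^2w_x^4\le cw_x^2$.
\end{proof}

Next we define our weights. For $m=-1$ or $m>0$ let
\[
\omega(y)=y_+^8(1+y_+)^{m-9},\qquad\psi(y)=\int_{-\infty}^y\omega,\qquad
\ell(y)=\min\{y,1\}.
\]
On $[\epsilon,\infty)$ we have $\omega\sim\la y\ra^{m-1}$. There $\psi\sim1$ if
$m=-1$, and $\psi\sim\la y\ra^m$ if $m>0$. Moreover,
\[
\omega+|\omega''|\le C\ell^{-2}\omega\ \text{ on }(0,\infty),\qquad
\ell^{-8}\omega\le C\ \text{ on }(0,1),\qquad
\omega\le C\psi\ \text{ on }[1,\infty).
\]
Both $\vartheta=\omega$ and $\vartheta=\psi$ satisfy
$\vartheta(y)\le4\vartheta(y')$ for $y\le y'\le y+1$. Thus
$\vartheta^{1/2}\M g\le2\M(\vartheta^{1/2}g)$, and the Hardy--Littlewood theorem
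gives
\begin{equation}\label{HL}
\int(\M g)^2\,\vartheta\le c\int g^2\,\vartheta .
\end{equation}
We use \eqref{p3} and \eqref{HL} on $0<y<1$, and $\omega\le C\psi$ on $y\ge1$.
This shows that, if $w$ satisfies \eqref{N}, $0\le i<j\le2$ and $0<\eta\le h_0$,
then
\begin{equation}\label{edge}
\int\ell^{2(i-j)}(\p_x^iw)^2\omega\le c\eta^2\int(\p_x^jw)^2\omega
+C_\eta+C\int(\p_x^iw)^2\psi .
\end{equation}
These inequalities are invariant under translation. From now on $\omega$, $\psi$
and $\ell$ are evaluated at $y=x+vt$ unless otherwise stated. We write
$L=\p_t+\p_x^3$.

\begin{proposition}\label{mono}
There is $\delta=\delta(k)\in(0,1/4]$ with the following property. Let
$j\in\{0,1\}$, and let $w$, $\rho_i$, $\Phi_i$ $(0\le i\le j)$ belong to
$C^\infty([0,T]:\mathcal S(\R))$ and satisfy $L\rho_i=\p_x\Phi_i$. Suppose that
each $w(t)$ satisfies \eqref{N} and $\beta\|w(t)\|_\infty\le\delta$. Suppose also
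that, in the region $x+vt>0$,
\begin{gather}
\tfrac12w^2\le\rho_0\le2w^2,\qquad\Phi_0\ge w_x^2-100|w|^{k+2},\label{H0}\\
|\rho_1-w_x^2|\le100|w|^{k+2},\qquad
\Phi_1\ge w_{xx}^2-100\,\mathcal N(w)\qquad\text{if }j=1.\label{H1}
\end{gather}
Then, with $C=C(k,h_0,m,v,T)$,
\begin{equation}\label{monoest}
\sum_{i\le j}\Big(\sup_t\int(\p_x^iw)^2\psi
+\int_0^T\!\!\int(\p_x^{i+1}w)^2\omega\Big)
\le C+C\sum_{i\le j}\int(\p_x^iw)^2\psi\,\Big|_{t=0}.
\end{equation}
In particular, taking $m=-1$,
\begin{equation}\label{monocor}
[w]_{j,\epsilon,R}\le C_{\epsilon,R}\big(1+\|w(0)\|_{H^j(0,\infty)}\big).
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts gives
\[
\frac d{dt}\int\rho_i\psi+\int\Phi_i\,\omega=\int\rho_i\,(v\omega+\omega'')
\le C\int|\rho_i|\,\ell^{-2}\omega .
\]
For $i=0$ we use \eqref{H0}, \eqref{p1} and \eqref{HL} to obtain
\[
\frac d{dt}\int\rho_0\psi+\int w_x^2\omega
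\le c\delta\int w_x^2\omega+C\int\ell^{-2}w^2\omega .
\]
Choose $\delta$ with $c\delta\le1/4$, and then apply \eqref{edge} with $\eta$
small. The right side is at most $\frac12\int w_x^2\omega+C+C\int\rho_0\psi$.
Gronwall's inequality gives \eqref{monoest} for $j=0$.

For $i=1$ we use $C\ell^{-2}|w|^{k+2}\le|w|^{2k+2}+C^2\ell^{-4}w^2$, then
\eqref{p2} and \eqref{HL}, and finally \eqref{edge}. For $\delta$ and $\eta$
small this yields
\begin{align*}
\frac d{dt}\int\rho_1\psi+\int w_{xx}^2\omega
&\le101\int\mathcal N(w)\,\omega+C\int(\ell^{-2}w_x^2+\ell^{-4}w^2)\,\omega\\
&\le\frac12\int w_{xx}^2\omega+C+C\int(w^2+w_x^2)\psi .
\end{align*}
By \eqref{H1}, \eqref{p1} and \eqref{HL}, if $\delta$ is small then
\[
\Big|\int\rho_1\psi-\int w_x^2\psi\Big|\le\frac12\int w_x^2\psi+C\int w^2\psi .
\]
Since $\int w^2\psi$ has already been bounded, Gronwall's inequality completes the
proof.
\end{proof}

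We fix this $\delta$ for the rest of the paper. Finally, we record two identities.
If $Lw+\p_xf(w)=0$, $f(0)=0$ and $F(w)=\int_0^wf$, then $L\rho_i=\p_x\Phi_i$ with
\begin{equation}\label{laws}
\begin{aligned}
\rho_0&=w^2,&\qquad\Phi_0&=3w_x^2-2\big(wf(w)-F(w)\big),\\
\rho_1&=w_x^2-2F(w),&\qquad\Phi_1&=3w_{xx}^2-4f'(w)w_x^2+f(w)^2 .
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{t1}}

After multiplying $u$ by a constant, we may assume that $\mu=-6$ if $k=1$, and
that $\mu=6\nu$ with $\nu=\pm1$ if $k=2$. Put $f(u)=\mu u^{k+1}/(k+1)$.

The set $\{u(t):0\le t\le T\}$ is compact in $H^s(\R)$, so it satisfies \eqref{N}
with $\delta/2$ and some $h_0$. By \eqref{Hs} and Theorem A we can shrink $\U$ so
that every solution with datum in $\U$ satisfies \eqref{N} with $\delta$ and
$h_0$, and is bounded in $H^s(\R)$ on $[0,T]$ by a constant $K\ge1$.

Take $\zeta\in C_0^\infty(\R)$ equal to $1$ near the origin. For $g\in\U$, the
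functions
\begin{equation}\label{approx}
g_n(x)=\zeta(x/n)\,A_{1/n}g(x)
\end{equation}
are in $C_0^\infty(\R)$ and converge to $g$ in $H^s(\R)$. Their restrictions to
$(0,\infty)$ depend only on that of $g$, and so
$\|g_n\|_{H^\sigma(0,\infty)}\le C\|g\|_{H^\sigma(0,\infty)}$. By lower
semicontinuity, it is enough to bound $[u]_{\sigma,\epsilon,R}$ for smooth
solutions with data in $\U$, in terms of $\|u(0)\|_{H^\sigma(0,\infty)}$. We do
this in the first three cases below, where $u$ denotes such a smooth solution.

\case{Case 1: $\sigma=0$ or $\sigma=1$.}

With $w=u$ and $\beta=0$, the quantities \eqref{laws} satisfy \eqref{H0} and
\eqref{H1}. Proposition \ref{mono} gives
\begin{equation}\label{case1}
[u]_{j,\epsilon,R}\le C\big(1+\|u(0)\|_{H^j(0,\infty)}\big),\qquad j=0,1 .
\end{equation}
By approximation, this holds for all data in $\U$.

\case{Case 2: $\sigma>1$.}

Here $C$ may depend on $\|u(0)\|_{H^\sigma(0,\infty)}$. Let $\chi$ be smooth, with
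$\chi=0$ on $(-\infty,\epsilon/2]$ and $\chi=1$ on $[\epsilon,\infty)$, and put
$U=\chi(x+vt)\,u$. We may apply Proposition \ref{mono} with the origin moved to
any point of $[0,\infty)$, and its constant does not change. Hence
\begin{equation}\label{U}
\sup_t\|U(t)\|_{H^1(\R)}+\sup_{n\in\Z}\|U\|_{L^2([0,T]:H^2(n,n+1))}\le C .
\end{equation}
Our first goal is the estimate
\begin{equation}\label{lip}
\int_0^T\|U_x(t)\|_\infty^2\,dt\le C .
\end{equation}

Let $S(t)=e^{-t\p_x^3}$. For $I=[t_0,t_1]\subset[0,T]$ set
\[
Z_I(g)=\|g_x\|_{L^2(I:L^\infty(\R))}
+\Big(\sum_{n\in\Z}\|g\|^2_{L^\infty([n,n+1]\times I)}\Big)^{1/2}.
\]
The Strichartz and maximal function estimates of \cite{KPV91} give
$Z_I(S(\cdot)g)\le C\|g\|_{H^1}$. The function $E=LU+\p_xf(U)$ is supported in
$\epsilon/2\le x+vt\le\epsilon$, and is bounded in $L^2(\R\times[0,T])$ by
\eqref{case1}. For $t\in I$,
\[
U(t)=S(t-t_0)U(t_0)-\int_{t_0}^tS(t-t')\p_xf(U)\,dt'+\int_{t_0}^tS(t-t')E\,dt' .
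\]
The kernel $(3t)^{-1/3}\mathrm{Ai}(x/(3t)^{1/3})$ of $S(t)$ and its
$x$-derivative are $O(e^{-x})$ for $x\ge1$, uniformly in $0<t\le T$. Therefore
the last integral and its $x$-derivative are $O(e^{-x})$ for $x\ge\epsilon+1$.
The region $x\le\epsilon+1$ contributes at most $C$ to $Z_I(U)$, by \eqref{U} and
because $U=0$ for $x\le-vT$. Minkowski's inequality now gives
\[
Z_I(U)\le C+C|I|^{1/2}\|\p_xf(U)\|_{L^2(I:H^1)} .
\]
From $\int U_x^4=-3\int UU_x^2U_{xx}$ we get $\|U_x^2\|_2\le3\|UU_{xx}\|_2$.
Thus, by \eqref{U},
\[
\|\p_xf(U)\|_{L^2(I:H^1)}\le C+C\|UU_{xx}\|_{L^2(\R\times I)}\le C+CZ_I(U).
\]
Since $Z_I(U)$ is finite, we conclude that $Z_I(U)\le C$ when $|I|$ is small.
Covering $[0,T]$ by such intervals proves \eqref{lip}.

We now argue by induction on $\lceil\sigma\rceil$. Assume that the bound is known
for $\sigma'=\max\{1,\sigma-1\}$ and all $\epsilon,R$. Let $\phi$ be smooth, with
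$\phi=0$ on $(-\infty,\epsilon]$, $\phi'>0$ on $(\epsilon,R+1)$, and $\phi=1$ on
$[R+1,\infty)$. We evaluate $\phi$ and $\chi$ at $x+vt$. Put $z=\phi u=\phi U$
and $a=f'(U)$. Then
\begin{equation}\label{z}
Lz+az_x=3\p_x(\phi'U_x)+(\phi'''+v\phi'+a\phi')U .
\end{equation}
The cutoff $\chi-\phi$ has compact support in $(0,\infty)$, and
$\sigma\le\sigma'+1$. By the induction hypothesis,
$\gamma(t)=\|(\chi-\phi)u(t)\|_{H^\sigma}$ is bounded in $L^2(0,T)$. Since $U$ is
bounded, the product estimate of \cite{KP} gives
\begin{equation}\label{tame}
\|U\|_{H^\sigma}+\|a\|_{H^\sigma}+\|aU\|_{H^\sigma}\le C(\|z\|_{H^\sigma}+\gamma).
\end{equation}

We take the $H^\sigma$ inner product of \eqref{z} with $z$. Let
$\Lambda=1+\|U_x\|_\infty$. The Kato--Ponce inequality \cite{KP},
\[
\|[J^\sigma,a]z_x\|_2\le C\big(\|a_x\|_\infty\|z\|_{H^\sigma}
+\|a\|_{H^\sigma}\|z_x\|_\infty\big),
\]
and an integration by parts show that
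\[
|\la J^\sigma(az_x),J^\sigma z\ra|
\le C\Lambda(\|z\|_{H^\sigma}+\gamma)\|z\|_{H^\sigma}.
\]
For the first term on the right of \eqref{z} we have
\[
\la J^\sigma\p_x(\phi'U_x),J^\sigma(\phi U)\ra
=-\la J^\sigma(\phi'U_x),J^\sigma(\phi U_x)\ra
+\la J^\sigma(\phi''U),J^\sigma(\phi'U)\ra .
\]
The operator
$\phi J^{2\sigma}\phi'+\phi'J^{2\sigma}\phi-2J^\sigma\phi\phi'J^\sigma$ has order
$2\sigma-2$, because the terms of order $2\sigma$ and $2\sigma-1$ in its symbol
cancel. So the expression above equals
$-\int\phi\phi'(J^\sigma U_x)^2+O(\|U\|^2_{H^\sigma})$. Using \eqref{tame} for
the remaining terms, we arrive at
\[
\frac d{dt}\|z\|^2_{H^\sigma}+6\int\phi\phi'(J^\sigma U_x)^2\,dx
\le C\Lambda^2\|z\|^2_{H^\sigma}+C\gamma^2 .
\]
By \eqref{lip} and Gronwall's inequality, $\sup_t\|z\|_{H^\sigma}$ and
$\int_0^T\!\int\phi\phi'(J^\sigma U_x)^2$ are bounded. For a cutoff
$\theta\in C_0^\infty((\epsilon,R+1))$, evaluated at $x+vt$, we have
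\[
\|\theta U\|_{H^{\sigma+1}}\le C\|\theta J^\sigma U_x\|_2+C\|U\|_{H^\sigma}.
\]
Hence $[u]_{\sigma,2\epsilon,R}\le C$. As $\epsilon$ is arbitrary, this closes
the induction.

\case{Case 3: $k=1,2$ and $s<\sigma<1$, $\sigma\ne0$.}

For small $\lambda>0$ we shall define $w=w_\lambda$ by
\begin{equation}\label{gardner}
u=p(w)-\lambda w_x,\qquad
p(w)=\begin{cases}
w+\lambda^2w^2,&k=1,\\
\sin(2\lambda w)/(2\lambda),&k=2,\ \nu=1,\\
\sinh(2\lambda w)/(2\lambda),&k=2,\ \nu=-1 .
\end{cases}
\end{equation}
Let $q(w)=p(w)-w$, and let
\[
G_\lambda g(x)=(1-\lambda\p_x)^{-1}g(x)
=\lambda^{-1}\int_0^\infty e^{-y/\lambda}g(x+y)\,dy .
\]
Then \eqref{gardner} reads $w=G_\lambda(u-q(w))$. The operator $G_\lambda$ has
norm at most $1$ on $H^s(\R)$ and on each $L^r(b,\infty)$, $b\ge-\infty$. It has
norm at most $\lambda^{-1/2}$ from $L^1(b,\infty)$ to $L^2(b,\infty)$.

\begin{lemma}\label{transform}
There are $\lambda_0,h_1>0$, depending only on $K$ and $s$, such that for
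$\lambda\le\lambda_0$ equation \eqref{gardner} has a solution
$w\in C^\infty([0,T]:\mathcal S(\R))$ with the following properties at each time.
\begin{enumerate}
\item[(i)] $w$ satisfies \eqref{N} with $h_1$ in place of $h_0$. If $k=1$, then
$\lambda\|w\|_2\le2K$. If $k=2$, then $\lambda\|w\|_\infty\le\delta$.
\item[(ii)] $\|w\|_{H^j(b,\infty)}\le2\|G_\lambda u\|_{H^j(b,\infty)}$ for
$j=0,1$ and all $b\in\R$.
\item[(iii)] For $n=0,1,2$ and any interval $I$, we can write
$u=g_\lambda+g^\lambda$ with
\[
\lambda^{-1}\|g_\lambda\|_{H^{n-1}(I)}+\|g^\lambda\|_{H^n(I)}
\le C\|w\|_{H^n(I)},
\]
where $C$ depends only on $K$ and the length of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=1$. We have $\|G_\lambda u\|_2\le K/\lambda$ and
\begin{equation}\label{bil1}
\|G_\lambda(\lambda^2w_1w_2)\|_{L^2(b,\infty)}
\le\lambda^{3/2}\|w_1\|_2\|w_2\|_{L^2(b,\infty)} .
\end{equation}
So, if $K\lambda^{1/2}$ is small, $w\mapsto G_\lambda(u-q(w))$ is a contraction
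on the ball $\|w\|_2\le2K/\lambda$. The fixed point satisfies
$\|q(w)\|_1\le4K^2$.

Let $k=2$. Since $-1/2<s<0$, Plancherel's theorem and the Cauchy--Schwarz
inequality give
\[
\|G_\lambda u\|_2\le K\lambda^s,\qquad
\|G_\lambda u\|_\infty\le cK\lambda^{s-1/2}.
\]
Consider the set of $w$ that satisfy these two bounds with an extra factor $2$.
On it, $\lambda\|w\|_\infty\le2cK\lambda^{s+1/2}\le\delta$ and
$|q'(w)|\le c\lambda^2w^2\le1/2$ if $\lambda$ is small. So the same map is a
contraction on this set. The fixed point satisfies
\[
\|q(w)\|_1\le c\lambda^2\|w\|_\infty\|w\|_2^2\le cK^3\lambda^{3(s+1/2)} .
\]

In both cases the fixed point depends smoothly on $t$. Each $z=\p_t^nw$ is an
$L^2$ solution of a linear equation $az-\lambda z_x=g$. Here $a=p(w)/w$ or
$a=p'(w)$, and $g$ involves only $u$ and lower time derivatives of $w$. As $a-1$
is bounded in $L^2$, the kernel in the formula
\[
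z(x)=\lambda^{-1}\int_x^\infty e^{-\lambda^{-1}\int_x^ya}\,g(y)\,dy
\]
decays exponentially in $y-x$. By induction on $n$,
$w\in C^\infty([0,T]:\mathcal S(\R))$.

By \eqref{Hs}, the left side of \eqref{N} is at most
$cKh^{s-1/2}+ch^{-1}\|q(w)\|_1$. This proves (i).

For $i=0,1$ we have
$\|G_\lambda\p_x^iq(w)\|_{L^2(b,\infty)}\le\frac12\|\p_x^iw\|_{L^2(b,\infty)}$.
This follows from \eqref{bil1} if $k=1$, and from $|q'|\le1/2$ if $k=2$. It
implies (ii).

For (iii) with $k=1$, take $g^\lambda=w$ and
$g_\lambda=\lambda^2w^2-\lambda w_x$. By the embeddings
$L^1(I)\subset H^{-1}(I)$ and $H^1(I)\subset L^\infty(I)$, we have
$\|w^2\|_{H^{n-1}(I)}\le C\|w\|_2\|w\|_{H^n(I)}$, and (i) gives the claim. For
$k=2$, take $g^\lambda=p(w)$ and $g_\lambda=-\lambda w_x$. The claim follows from
(i), the bounds $|p'|\le2$ and $|p''|\le c\lambda$, and the Gagliardo--Nirenberg
inequality $\|w_x^2\|_{L^2(I)}\le C\|w\|_\infty\|w\|_{H^2(I)}$.
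\end{proof}

Substituting \eqref{gardner} in the equation gives
\[
Lu+\mu u^ku_x=(p'(w)-\lambda\p_x)\,\mathcal E,\qquad
\mathcal E=\begin{cases}
Lw-6p(w)w_x,&k=1,\\
Lw+2\nu\lambda^2w_x^3+6\nu p(w)^2w_x,&k=2 .
\end{cases}
\]
For $k=2$ this uses $p''=-4\nu\lambda^2p$. Every nonzero function in the kernel of
$p'(w)-\lambda\p_x$ grows exponentially at $+\infty$. Hence $\mathcal E=0$.

Let $j=0$ if $\sigma<0$, and $j=1$ if $\sigma>0$. We claim that, uniformly for
small $\lambda$,
\begin{equation}\label{wl}
[w_\lambda]_{j,\epsilon,R}\le C\big(1+\|w_\lambda(0)\|_{H^j(0,\infty)}\big).
\end{equation}

Suppose first that $k=1$. We use \eqref{laws} with $-3w^2-2\lambda^2w^3$ in place
of $f$, and take $\beta=0$. Since $\Phi_0=3w_x^2+4w^3+3\lambda^2w^4$, condition
\eqref{H0} holds, and \eqref{wl} follows for $j=0$. Now let $j=1$, so that
$u(0)$ is bounded in $L^2(0,\infty)$. By Case 1 and Lemma \ref{transform}(ii),
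\[
\|w(t)\|_{H^1(\epsilon/2-vt,\infty)}
\le c\lambda^{-1}\|u(t)\|_{L^2(\epsilon/2-vt,\infty)}\le C\lambda^{-1}.
\]
After reducing $\lambda_0$, we thus have $\lambda^2|w|\le1$ for
$x+vt>\epsilon/2$, and \eqref{H1} holds in this region. Proposition \ref{mono},
with the origin moved to $\epsilon/2$, gives \eqref{wl}.

Suppose now that $k=2$, and let $P(w)=2\int_0^wp$. Then $p'=1-2\nu\lambda^2P$ and
$p^2=P-\nu\lambda^2P^2$. From $\mathcal E=0$ we compute
\[
LP=\p_x\Phi_0,\qquad\Phi_0=3p'w_x^2-3\nu P^2+2\lambda^2P^3 .
\]
The identity $L(g^2)=2gLg+3\p_x(g_x^2)$ then gives
\begin{align*}
L(w_x^2)&=\p_x\big(3w_{xx}^2-3\nu\lambda^2w_x^4-6\nu p^2w_x^2\big)
-12\nu pp'w_x^3,\\
L(P^2)&=\p_x\big((12p^2+6Pp')w_x^2-4\nu P^3+3\lambda^2P^4\big)-12pp'w_x^3 .
\end{align*}
So we may take $\rho_0=P$, $\rho_1=w_x^2-\nu P^2$ and
\[
\Phi_1=3w_{xx}^2-3\nu\lambda^2w_x^4-6\nu(3p^2+Pp')w_x^2+4P^3-3\nu\lambda^2P^4 .
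\]
Since $\lambda|w|\le1/4$, we have $\frac12\le p'\le2$, $|p|\le2|w|$ and
$\frac12w^2\le P\le2w^2$. Hence \eqref{H0} and \eqref{H1} hold with
$\beta=\lambda$, and \eqref{wl} follows from Proposition \ref{mono}.

To conclude, let $\tilde u_0\in H^\sigma(\R)$ be an extension of
$u(0)|_{(0,\infty)}$ of comparable norm. Then
$G_\lambda u(0)=G_\lambda\tilde u_0$ on $(0,\infty)$. We apply \eqref{interp} and
Lemma \ref{transform}(iii), with $n=j$ on the half-lines and with $n=j+1$ on the
bounded intervals. Then we use \eqref{wl} and Lemma \ref{transform}(ii). This
gives
\[
[u]^2_{\sigma,\epsilon,R}
\le C\sum_{\lambda\le\lambda_0}\lambda^{2(j-\sigma)}[w_\lambda]^2_{j,\epsilon,R}
\le C+C\int\sum_{\lambda\le\lambda_0}
\frac{\lambda^{2(j-\sigma)}}{1+\lambda^2\xi^2}\,
\la\xi\ra^{2j}\,|\widehat{\tilde u_0}(\xi)|^2\,d\xi .
\]
Because $0<j-\sigma<1$, the last dyadic sum is at most
$C\la\xi\ra^{2(\sigma-j)}$. The right side is therefore bounded by
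$C+C\|\tilde u_0\|^2_{H^\sigma}$.

\case{Case 4: $k\ge3$ and $s<\sigma<1$.}

We work directly with the solution $u$ of the theorem. Let
$\tilde u_0\in H^\sigma(\R)$ agree with $u_0$ on $(0,\infty)$. Write
$\tilde u_0=g_\lambda+g^\lambda$, where $g_\lambda$ contains the frequencies
$|\xi|>1/\lambda$ and $g^\lambda$ the others. By Plancherel's theorem,
\begin{equation}\label{split}
\sum_{\lambda\le1}\Big(\lambda^{2(s-\sigma)}\|g_\lambda\|^2_{H^s}
+\lambda^{2(1-\sigma)}\|g^\lambda\|^2_{H^1}\Big)\le C\|\tilde u_0\|^2_{H^\sigma}.
\end{equation}
There is $\lambda_0$ such that $u_0-g_\lambda\in\U$ for $\lambda\le\lambda_0$.
Let $u^\lambda$ be the solution with this datum, which equals $g^\lambda$ on
$(0,\infty)$. Theorem A(ii) and \eqref{case1} give
\[
[u-u^\lambda]_{s,\epsilon,R}\le C\|g_\lambda\|_{H^s},\qquad
[u^\lambda]_{1,\epsilon,R}\le C(1+\|g^\lambda\|_{H^1}).
\]
Apply \eqref{interp} to $u=(u-u^\lambda)+u^\lambda$, with exponents
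$s<\sigma<1$ on the half-lines and $s+1<\sigma+1<2$ on the bounded intervals. By
\eqref{split}, $[u]_{\sigma,\epsilon,R}<\infty$.

\medskip
This proves \eqref{main} in all cases. The last assertion of Theorem \ref{t1}
follows by taking $v$ large. \qed

\section{Proof of Theorem \ref{t2}}

For an integer $j\ge0$ and a real $m>0$ put
\[
W_{j,m}(g;b)=\sum_{i\le j}\int_b^\infty\la x\ra^m(\p_x^ig)^2\,dx .
\]

\begin{lemma}\label{weighted}
Let $u$ be a solution given by Theorem A, with $W_{j,m}(u_0;0)<\infty$. Then for
all $v\ge0$ and $\epsilon>0$,
\[
\sup_{0\le t\le T}W_{j,m}(u(t);\epsilon-vt)
+\int_0^T\!\!\int_{\epsilon-vt}^\infty\la x\ra^{m-1}(\p_x^{j+1}u)^2\,dx\,dt<\infty .
\]
\end{lemma}

\begin{proof}
The approximations \eqref{approx} have bounded $W_{j,m}(\,\cdot\,;0)$. So it
suffices to prove a uniform bound for smooth solutions with data in $\U$. For
$j\le1$ this is \eqref{monoest}.

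Let $j\ge2$, and assume the result for $j-1$. We evaluate $\psi$ and $\omega$ at
$x+vt-\epsilon/2$. By Case 2 of Section 3, $u$ is bounded in $H^j$ on their
support. Hence $u,\dots,\p_x^{j-1}u$ are bounded there. Write
$\p_x^{j+1}f(u)=f'(u)\p_x^{j+1}u+r$. Each monomial in $r$ has only factors of
order at most $j$. It has at most one factor of order $j$, since $2j>j+1$. Thus
$|r|\le C\sum_{i\le j}|\p_x^iu|$ on the support of $\psi$. Now
\begin{multline*}
\frac d{dt}\int(\p_x^ju)^2\psi+3\int(\p_x^{j+1}u)^2\omega\\
=\int(\p_x^ju)^2\big(v\omega+\omega''+\p_x(f'(u)\psi)\big)
-2\int r\,\p_x^ju\,\psi .
\end{multline*}
We have $\omega+|\omega''|\le C(\psi+1_{(0,1)})$. By the $H^j$ bound and the
induction hypothesis, the right side is at most $C+C\int(\p_x^ju)^2\psi$.
Gronwall's inequality finishes the proof.
\end{proof}

The case $j=0$, $m=n$ of the lemma is \eqref{d1}. We next show, by induction on
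$j<n$, that for all $\tau\in(0,T)$ and $b\in\R$
\begin{equation}\label{Pj}
\sup_{\tau\le t\le T}W_{j,n-j}(u(t);b)
+\int_\tau^T\!\!\int_b^\infty\la x\ra^{n-j-1}(\p_x^{j+1}u)^2\,dx\,dt<\infty .
\end{equation}
For $j=0$, take $v$ large in Lemma \ref{weighted}. Suppose that \eqref{Pj} holds
for some $j$ with $j+1<n$. Then $W_{j+1,n-j-1}(u(t_1);0)<\infty$ for almost every
$t_1\in(0,T)$. Choose such a $t_1<\tau$, and apply Lemma \ref{weighted} from time
$t_1$ with $v$ large. This gives \eqref{Pj} for $j+1$, and so proves \eqref{d2}.

It remains to prove \eqref{d3}, and we may assume that $n>s$. Let
$j=\lceil n\rceil-1$ and $\theta=n-j\in(0,1]$. By \eqref{Pj} there is
$t_1\in(0,\tau)$ such that $u(t_1)\in H^j(0,\infty)$ and $g=\p_x^ju(t_1)$
satisfies
\[
\int_0^\infty\big(\la x\ra^\theta g^2+\la x\ra^{\theta-1}g_x^2\big)\,dx<\infty .
\]
Let $(\zeta_l)_{l\in\Z}$ be a partition of unity made of the translates
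$\zeta_l=\zeta_0(\cdot-l)$ of a function $\zeta_0\in C_0^\infty((-1,1))$. By
interpolation and Young's inequality,
\begin{align*}
\Big\|\sum_{l\ge1}\zeta_lg\Big\|^2_{H^\theta}
&\le C\sum_{l\ge1}\|\zeta_lg\|_2^{2(1-\theta)}\|\zeta_lg\|_{H^1}^{2\theta}\\
&\le C\sum_{l\ge1}\big(l^\theta\|\zeta_lg\|_2^2
+l^{\theta-1}\|\zeta_lg\|^2_{H^1}\big)<\infty .
\end{align*}
Hence $u(t_1)\in H^n(2,\infty)$. Theorem \ref{t1}, applied from time $t_1$ with
$v$ large, gives \eqref{d3}. \qed

\appendix
\section{Theorem A for $k=3$}

The argument is that of \cite{Gr,Ta1,KM}, with the low frequencies grouped in one
block. We use the spaces $U^2\subset V^2$ of \cite[Section 2]{HHK}, adapted to
$S(t)$, for functions supported in $0\le t<1$. The $U^2$ norm of
$\int_0^tS(t-t')F\,dt'$ is bounded by $c\sup|\iint Fg|$, taken over
$\|g\|_{V^2}\le1$. The transfer principle of \cite{HHK} and the linear estimates
of \cite{KPV93} give
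\[
\|u\|_{L^8_{x,t}}+\|D^{1/6}u\|_{L^6_{x,t}}\le c\|u\|_{V^2},\qquad
\|u_x\|_{L^\infty_xL^2_t}\le c\|u\|_{U^2}.
\]
Let $\Pi_B$ be the Fourier projection onto $\xi\in B$. The bilinear estimate of
\cite{Gr} transfers to
\begin{equation}\label{bilinear}
\|\Pi_B(u_1u_2)\|_{L^2_{x,t}}\le c\,d^{-1/2}\|u_1\|_{U^2}\|u_2\|_{U^2},
\end{equation}
provided that $|\xi_1^2-\xi_2^2|\ge d$ for all frequencies $\xi_i$ of $u_i$ with
$\xi_1+\xi_2\in B$. Finally, smooth cutoffs in the modulation $\tau-\xi^3$ are
bounded on $V^2$, and the part of $u$ with $|\tau-\xi^3|\gtrsim M$ has
$L^2_{x,t}$ norm at most $cM^{-1/2}\|u\|_{V^2}$.

For dyadic $N\ge2$, let $\Pi_N$ project onto $N\le|\xi|<2N$, and let $\Pi_1$
project onto $|\xi|<2$. Define
$\|u\|^2_{X^r}=\sum_{N\ge1}N^{2r}\|\Pi_Nu\|^2_{U^2}$. We have
$\|\Pi_Nu\|_{L^6}\le cN^{-1/6}\|\Pi_Nu\|_{V^2}$; for $N=1$ this is Bernstein's
inequality on a unit time interval.

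Let $u_i=\Pi_{N_i}u_i$ with $N_1\le N_2\le N_3\le N_4$ and $\|u_i\|_{U^2}=1$. Let
$g$ have frequencies $N\le|\xi|<2N$, where $N\in2^\Z$, and $\|g\|_{V^2}=1$. The
integral $\mathcal I=\iint u_1u_2u_3u_4\,g$ vanishes unless $N\lesssim N_4$. We
claim that
\begin{equation}\label{quint}
N^{5/6}|\mathcal I|\le c\Big(\frac{\min\{N,N_1\}}{N_4}\Big)^{1/6}
(N_1N_2N_3N_4)^{-1/6}.
\end{equation}

If $N_4\lesssim1$, put each $u_i$ in $L^8$ and $g$ in $L^2$.

If $N_1\ll N_4$, apply \eqref{bilinear} to $u_1u_4$ and put the other factors in
$L^6$. This gives $|\mathcal I|\le cN_4^{-1}(N_2N_3N)^{-1/6}$, which implies
\eqref{quint}.

If $N_1\sim N_4\gg1$, split each $u_i$ into boundedly many pieces with
frequencies in intervals of length $\eta N_4$, where $\eta$ is small. If the
moduli $|\xi_i|$ of two pieces are $\eta N_4$-separated, apply \eqref{bilinear}
to these two and argue as before. Otherwise $\xi_i=\pm\xi_*+O(\eta N_4)$ with
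$\xi_*\sim N_4$, and there are two possibilities.

\begin{enumerate}
\item[(1)] Two signs are positive and two are negative. Group the $u_i$ into two
products of factors with opposite signs. One of the two products must have
frequency at least $N/2$ in modulus. Apply \eqref{bilinear} to it with
$d\sim NN_4$, and put the other product in $L^3$ and $g$ in $L^6$. This gives
$|\mathcal I|\le c(NN_4)^{-1/2}N_4^{-1/3}N^{-1/6}$.
\item[(2)] The signs add up to $\pm2$ or $\pm4$. Then
$|(\sum\xi_i)^3-\sum\xi_i^3|\gtrsim N_4^3$, so one of the five factors has
modulation $\gtrsim N_4^3$. Put it in $L^2$ and the others in $L^8$. This gives
$|\mathcal I|\le cN_4^{-3/2}$.
\end{enumerate}
Both bounds imply \eqref{quint}.

The gain in \eqref{quint} is at most $(N/N_4)^{1/12}(N_1/N_4)^{1/12}$. We sum over
$N_1,N_2,N_3$ and apply Schur's test in $N,N_4$; the frequencies $N\le1$ are
summed by the triangle inequality. For $r\ge-1/6$ and arbitrary $u_i$ we obtain
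\[
\Big\|\int_0^tS(t-t')\p_x(u_1u_2u_3u_4)\,dt'\Big\|_{X^r}
\le C_r\sum_i\|u_i\|_{X^r}\prod_{l\ne i}\|u_l\|_{X^{-1/6}} .
\]
The contraction principle now solves \eqref{gkdv} on $[0,1)$ for small data in
$H^{-1/6}(\R)$. The solution is continuous in time and is a Lipschitz function of
the datum with values in $X^{-1/6}$. Taking $r=2$, we see that Schwartz data give
$H^2$ solutions. By uniqueness these are the smooth solutions of \cite{Ka}.

The $X^{-1/6}$ norm controls the norms in Theorem A(ii). Indeed, choose
$\theta\in\mathcal S(\R)$ with $\theta\ge1$ on $I$ and with $\hat\theta$
supported in $[-1,1]$. By almost orthogonality and the $L^\infty_xL^2_t$
estimate,
\[
\|\theta u\|^2_{L^2_tH^{5/6}}
\le C\sum_NN^{5/3}\|\theta\,\Pi_Nu\|^2_{L^2_{x,t}}\le C\|u\|^2_{X^{-1/6}} .
\]

Finally, the squared $H^{-1/6}$ norm of the rescaled datum
$\lambda^{2/3}u_0(\lambda x)$ equals
$c\int(\lambda^{-2}+\xi^2)^{-1/6}|\hat u_0|^2\,d\xi$. This tends to zero with
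$\lambda$, uniformly on compact subsets of $H^{-1/6}(\R)$. So the problem is
solved for a short time near any datum. These local solutions fit together by
density of $\mathcal S(\R)$. Covering the compact orbit $\{u(t):0\le t\le T\}$ by
finitely many steps gives Theorem A.

\begin{thebibliography}{99}

\bibitem{BS} J. Bona and R. Scott, \emph{Solutions of the Korteweg-de Vries
equation in fractional order Sobolev spaces}, Duke Math. J. 43 (1976), 87--99.

\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg-de Vries equation at
$H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015),
1071--1098.

\bibitem{CD} F. Calogero and A. Degasperis, \emph{Reduction technique for matrix
nonlinear evolution equations solvable by the spectral transform}, J. Math. Phys.
22 (1981), 23--31.

\bibitem{GR} C. Garz\'on and O. Ria\~no, \emph{On Kato's smoothing effects for KdV
and Benjamin type equations}, arXiv:2605.30009.

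\bibitem{Gr} A. Gr\"unrock, \emph{A bilinear Airy-estimate with application to
gKdV-3}, Differential Integral Equations 18 (2005), 1333--1339.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering
for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 26 (2009), 917--941; erratum, 27 (2010), 971--972.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Sharp
well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12
(2024), e6.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc.
Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of
regularity and decay of solutions to the $k$-generalized Korteweg-de Vries
equation}, Comm. Partial Differential Equations 40 (2015), 1336--1364.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized)
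Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and
Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{KLPV} C. E. Kenig, F. Linares, G. Ponce and L. Vega, \emph{On the
regularity of solutions to the $k$-generalized Korteweg-de Vries equation}, Proc.
Amer. Math. Soc. 146 (2018), 3759--3766.

\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness of the
initial value problem for the Korteweg-de Vries equation}, J. Amer. Math. Soc. 4
(1991), 323--347.

\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and
scattering results for the generalized Korteweg-de Vries equation via the
contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann.
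of Math. 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity
conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{KM} H. Koch and J. L. Marzuola, \emph{Small data scattering and soliton
stability in $\dot H^{-1/6}$ for the quartic KdV equation}, Anal. PDE 5 (2012),
145--198.

\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic
nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018),
3207--3313.

\bibitem{KF} S. N. Kruzhkov and A. V. Faminskii, \emph{Generalized solutions of
the Cauchy problem for the Korteweg-de Vries equation}, Math. USSR-Sb. 48 (1984),
391--421.

\bibitem{Ku} B. A. Kupershmidt, \emph{On the nature of the Gardner
transformation}, J. Math. Phys. 22 (1981), 449--451.

\bibitem{LP} F. Linares and G. Ponce, \emph{Propagation of regularity and decay of
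solutions to nonlinear dispersive equations}, survey notes, 2022.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On pointwise interpolation
inequalities for derivatives}, Math. Bohem. 124 (1999), 131--148.

\bibitem{MR} A. J. Mendez and O. Ria\~no, \emph{On decay properties for solutions
of the Zakharov-Kuznetsov equation}, arXiv:2302.11731.

\bibitem{MGK} R. M. Miura, C. S. Gardner and M. D. Kruskal, \emph{Korteweg-de
Vries equation and generalizations. II}, J. Math. Phys. 9 (1968), 1204--1209.

\bibitem{Mo} L. Molinet, \emph{A note on ill-posedness for the KdV equation},
arXiv:1004.3133.

\bibitem{Ry} A. Rybkin, \emph{The Hirota $\tau$-function and well-posedness of the
KdV equation with an arbitrary step like initial profile decaying on the right
half line}, arXiv:1012.0052.

\bibitem{Ta1} T. Tao, \emph{Scattering for the quartic generalised Korteweg-de
Vries equation}, J. Differential Equations 232 (2007), 623--651.

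\bibitem{Ta2} T. Tao, \emph{Two remarks on the generalised Korteweg-de Vries
equation}, Discrete Contin. Dyn. Syst. 18 (2007), 1--14.

\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J.
Funct. Anal. 9 (1972), 469--489.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
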